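# Translucent Players: Two States per Strategy Suffice

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Halpern and Pass studied games in which a player may expect the others to react if she changes her strategy. They showed that the strategies consistent with *common counterfactual belief of rationality* (CCBR) are exactly those that survive iterated deletion of minimax dominated strategies. We give a short, self-contained proof of their theorem.

The one substantial step is to build a structure in which CCBR holds. Ours consists of an initial state and two states for each strategy of each player. Each state except the initial one is *owned* by a player. A player's actual and counterfactual beliefs always point to states that she owns, and at those states her beliefs are correct. This gives all the introspection conditions at once, and leaves a single inequality to check. The structure is linear in the total number of strategies, which is optimal in the worst case up to a constant factor.

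## 1. INTRODUCTION

Ann and Bob run the only two bakeries in a village, and each must either *hold* or *cut* the price of bread. They earn 2 each if both hold and 1 each if both cut. If only one cuts, that baker earns 3 and the other earns 0. Although cutting is strictly dominant, Ann holds. She explains herself by describing two scenes. In the scene that she expects, both bakers hold. In the scene that she thinks would follow a decision to cut, Bob notices and cuts too. Since $2>1$, her choice is rational.

Now suppose that Ann also believes Bob to be rational in both scenes. Then in each of them Bob needs scenes of his own, in which Ann must be rational, and so on. Two observations bring this regress under control.

- A player can always expect the best outcome for the strategy that she uses and fear the worst outcome for any other. So two scenes per strategy can be reused at every depth.
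- Ann's scenes test Bob's rationality, not her own. So we are free to choose what she believes inside them, and we let her believe the truth.

We show that these observations amount to a proof of the main theorem of Halpern and Pass [2013a, Theorem 3.8]. The theorem characterizes CCBR by iterated deletion of minimax dominated strategies. It does so both for all counterfactual structures and for the *strongly appropriate* ones, where players know their counterfactual beliefs.

The original proof appears in the full version of that paper [Halpern and Pass 2013b]. (We describe it from memory; no step below depends on the description.) Starting from a suitable product $\mathcal Z$ of strategy sets, it builds $n+1$ layers of states. There is a shared copy of $\mathcal Z$, where everyone is rational, and for each player $i$ a copy of $\Sigma_i\times\mathcal Z_{-i}$, where $i$ has switched strategies. A player's beliefs are then computed by maximizing or minimizing her payoff, according to the layer. We take from Halpern and Pass the pairing of optimistic beliefs with pessimistic counterfactuals, and the idea of labeling a state with the player who has switched. Our simplification is to give a player her optimistic states as well, and to keep no states other than the ones that she imagines. This has three effects.

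- The shared layer disappears. Actual and counterfactual beliefs now have the same form, so one observation verifies both appropriateness and strong appropriateness.
- Payoffs are used only to say which profile is played at each state. The rules for beliefs and closest states take one line each.
- There are $1+2\sum_i|\Sigma_i|$ states. For $n$ players with two undeleted strategies each, this is $4n+1$, where the layers have $(n+1)2^n$.

The remaining implications follow the familiar pattern for rationalizability [Brandenburger and Dekel 1987; Tan and Werlang 1988], treated abstractly by Apt and Zvesper [2010]. We claim no novelty for them, but prove them in full. No auxiliary result is needed, such as order independence of deletion or nonemptiness of the set of survivors.

Halpern and Pass [2013b] report that Salcedo independently characterized the same deletion procedure, using conjectures that depend on a player's own action. Fourny [2018] uses models in which all players are always right about the state, in order to characterize a different solution concept. In our structure, correct beliefs are imposed on a player only at the states that she owns.

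## 2. COUNTERFACTUAL STRUCTURES

The definitions in this section and the next are those of Halpern and Pass [2013a]. Fix a finite game $\Gamma$ with players $1,\dots,n$, pure strategy sets $\Sigma_i$, and utilities $u_i$. We write $x,y$ for strategies of a single player. Given sets $X_j\subseteq\Sigma_j$, we write $X_{-i}=\prod_{j\ne i}X_j$.

Consider a tuple $M=(\Omega,\mathbf s,f,\mathcal{PR}_1,\dots,\mathcal{PR}_n)$, where $\Omega$ is a finite set of states. At each state $\omega$, it specifies a strategy profile $\mathbf s(\omega)$, a distribution $\mathcal{PR}_i(\omega)$ on $\Omega$ for each player $i$, and a "closest state" $f(\omega,i,y)\in\Omega$ for each $i$ and $y\in\Sigma_i$. We call $M$ a *finite counterfactual structure appropriate for* $\Gamma$ if, for all $\omega$, $i$, and $y$:

- **(P1)** $\mathcal{PR}_i(\omega)$ is supported on states $\omega'$ with $\mathbf s_i(\omega')=\mathbf s_i(\omega)$;
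- **(P2)** $\mathcal{PR}_i(\omega)$ is supported on states $\omega'$ with $\mathcal{PR}_i(\omega')=\mathcal{PR}_i(\omega)$;
- **(F1)** $\mathbf s_i(f(\omega,i,y))=y$;
- **(F2)** $f(\omega,i,\mathbf s_i(\omega))=\omega$.

The *counterfactual belief* $\mathcal{PR}^c_{i,y}(\omega)$ is the image of $\mathcal{PR}_i(\omega)$ under the map $f(\cdot,i,y)$. The structure is *strongly appropriate* if, in addition,

- **(S)** $\mathcal{PR}^c_{i,y}(\omega)$ is always supported on states $\omega'$ with $\mathcal{PR}_i(\omega')=\mathcal{PR}^c_{i,y}(\omega)$.

By (P1) and (F2), the actual belief $\mathcal{PR}_i(\omega)$ is the counterfactual belief for $y=\mathbf s_i(\omega)$.

### 2.1 Rationality and Counterfactual Belief

Say that $i$ *imagines* $\omega'$ at $\omega$ if $\omega'$ lies in the support of $\mathcal{PR}^c_{i,y}(\omega)$ for some $y\in\Sigma_i$. The payoff that $i$ expects from $y$ at $\omega$ is

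$$U_i(\omega,y)=\sum_{\omega'\in\Omega}\mathcal{PR}^c_{i,y}(\omega)(\omega')\,u_i(y,\mathbf s_{-i}(\omega')).$$

We need only the following formulas, together with *true* and conjunction:

- $(M,\omega)\models play_i(x)$ iff $\mathbf s_i(\omega)=x$;
- $(M,\omega)\models RAT_i$ iff $U_i(\omega,\mathbf s_i(\omega))\ge U_i(\omega,y)$ for all $y\in\Sigma_i$;
- $(M,\omega)\models B_i^*\varphi$ iff $\varphi$ holds at every state that $i$ imagines at $\omega$.

We abbreviate $\bigwedge_i play_i(\sigma_i)$ as $play(\vec\sigma)$.

### 2.2 Common Counterfactual Belief of Rationality

The levels of rationality are given by

$$SRAT_i^0=\mathit{true},\qquad SRAT_i^{k+1}=RAT_i\wedge B_i^*\Big(\bigwedge_{j\ne i}SRAT_j^k\Big).$$

CCBR holds at a state if $SRAT_i^k$ holds there for all $i$ and $k$. The restriction to $j\neq i$ is what makes our construction work.

## 3. CHARACTERIZING CCBR

### 3.1 Minimax Domination

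**DEFINITION 3.1:** A strategy $x\in\Sigma_i$ is *minimax dominated with respect to* $T\subseteq\Sigma_{-i}$ if some $y\in\Sigma_i$ satisfies $u_i(y,\tau')>u_i(x,\tau)$ for all $\tau,\tau'\in T$. ∎

For nonempty $T$, therefore, $x$ is *not* minimax dominated exactly when

$$\max_{\tau\in T}u_i(x,\tau)\ \ge\ \min_{\tau\in T}u_i(y,\tau)\qquad\text{for all }y\in\Sigma_i. \tag{1}$$

**DEFINITION 3.2:** Let $NSD_i^0=\Sigma_i$. Obtain $NSD_i^{k+1}$ from $NSD_i^k$ by deleting the strategies that are minimax dominated with respect to $NSD_{-i}^k$. Let $NSD^\infty=\prod_i\bigcap_k NSD_i^k$. ∎

**DEFINITION 3.3:** A profile $\vec\sigma$ is *minimax rationalizable* if there are sets $\mathcal Z_1,\dots,\mathcal Z_n$ such that, for each $i$, we have $\sigma_i\in\mathcal Z_i\subseteq\Sigma_i$ and every $x\in\mathcal Z_i$ satisfies (1) with $T=\mathcal Z_{-i}$. ∎

### 3.2 The Characterization and Its Proof

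**THEOREM 3.4** [Halpern and Pass 2013a]**:** *For a strategy profile $\vec\sigma$ of $\Gamma$, the following are equivalent:*

*(a) $\vec\sigma\in NSD^\infty$;*

*(b) $\vec\sigma$ is minimax rationalizable;*

*(c) some finite counterfactual structure that is strongly appropriate for $\Gamma$ has a state satisfying $play(\vec\sigma)\wedge\bigwedge_i SRAT_i^k$ for all $k\ge0$;*

*(d) for each player $i$, some finite counterfactual structure that is appropriate for $\Gamma$ has a state satisfying $play_i(\sigma_i)\wedge SRAT_i^k$ for all $k\ge 0$.*

**Proof:** **(a) ⇒ (b).** The game is finite, so there is a round $K$ with $NSD_i^{K+1}=NSD_i^K$ for all $i$. Take $\mathcal Z_i=NSD_i^K$. These sets contain the components of $\vec\sigma$, and (1) holds because nothing is deleted from them.

**(b) ⇒ (c).** Take an initial state $\omega_0$, owned by nobody, at which $\vec\sigma$ is played. For each $i$ and $x\in\Sigma_i$, add two new states $\langle i,x,+\rangle$ and $\langle i,x,-\rangle$, *owned* by $i$. At both, $i$ plays $x$. The others play a profile in $\mathcal Z_{-i}$ that maximizes $u_i(x,\cdot)$ over $\mathcal Z_{-i}$ at the first state, and one that minimizes it at the second. Beliefs and closest states are as follows.

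- $\mathcal{PR}_i(\omega)$ is the point mass on $\omega$ if $i$ owns $\omega$, and on $\langle i,\mathbf s_i(\omega),+\rangle$ otherwise.
- $f(\omega,i,y)$ is $\omega$ if $y=\mathbf s_i(\omega)$, and $\langle i,y,-\rangle$ otherwise.

Conditions (P1), (F1), and (F2) hold by definition. Every actual or counterfactual belief of $i$ is the point mass on a state that $i$ owns, and at that state her belief is that same point mass. This gives (P2) and (S).

We show by induction on $k$ that

> *for every $i$, the formula $SRAT_i^k$ holds at every state that $i$ does not own.*

The case $k=0$ is trivial. Assume the claim for $k$, and let $\omega$ be a state that $i$ does not own. Then $x=\mathbf s_i(\omega)$ lies in $\mathcal Z_i$ by construction. Player $i$ is sure of $\langle i,x,+\rangle$, and is sure that switching to $y\ne x$ would lead to $\langle i,y,-\rangle$. So for every $y\ne x$, (1) gives

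$$U_i(\omega,x)=\max_{\tau\in\mathcal Z_{-i}}u_i(x,\tau)\ \ge\ \min_{\tau\in\mathcal Z_{-i}}u_i(y,\tau)=U_i(\omega,y).$$

Thus $RAT_i$ holds at $\omega$. The states that $i$ imagines are owned by $i$, and hence by no $j\ne i$. By the induction hypothesis, they satisfy $SRAT_j^k$ for all $j\neq i$. So $SRAT_i^{k+1}$ holds at $\omega$, proving the claim. Since nobody owns $\omega_0$, that state witnesses (c).

**(c) ⇒ (d).** Use the same structure and state for every player.

**(d) ⇒ (a).** Fix an appropriate structure. It suffices to show, by induction on $m$, that

> *for all $i$, $\omega$, and $k\ge m$, if $SRAT_i^k$ holds at $\omega$, then $\mathbf s_i(\omega)\in NSD_i^m$.*

The case $m=0$ is trivial. Assume the claim for $m$, and suppose that $SRAT_i^k$ holds at $\omega$ with $k\ge m+1$. By the induction hypothesis, $x=\mathbf s_i(\omega)$ lies in $NSD_i^m$. Each state that $i$ imagines at $\omega$ satisfies $SRAT_j^{k-1}$ for all $j\ne i$. So, by the induction hypothesis again, the others play a profile in $T=NSD_{-i}^m$ there. Thus $T$ is nonempty, and each $U_i(\omega,y)$ is an average of values $u_i(y,\tau)$ with $\tau\in T$. Since $RAT_i$ holds at $\omega$, for every $y\in\Sigma_i$ we have

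$$\max_{\tau\in T}u_i(x,\tau)\ \ge\ U_i(\omega,x)\ \ge\ U_i(\omega,y)\ \ge\ \min_{\tau\in T}u_i(y,\tau).$$

This is (1), so $x\in NSD_i^{m+1}$. ∎

**REMARK 3.5:** The last step applies to each $k$ separately. The theorem therefore remains true if the structure and state in (d) are allowed to depend on $k$. ∎

The structure built above has $1+2\sum_i|\Sigma_i|$ states. The next example shows that, in general, this cannot be improved by more than a constant factor.

**EXAMPLE 3.6:** Give each player $i$ at least two strategies. One of them, $g_i$, always pays 1, and the rest always pay 0. Then $(g_1,\dots,g_n)$ survives deletion, and in any appropriate structure $RAT_i$ holds exactly where $i$ plays $g_i$. At a state satisfying CCBR, everyone plays $g_i$. Moreover, for each $y\ne g_i$, player $i$ imagines a state where she plays $y$ and each $j\neq i$, being rational, plays $g_j$. These profiles are all different, so the structure has at least $1+\sum_i(|\Sigma_i|-1)$ states. Our construction is within a factor of 4 of this bound. ∎

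## 4. DISCUSSION

The two directions of the theorem use the same inequality in opposite ways. In any structure, a player expects at most the best case for her strategy and at least the worst case for an alternative, so rationality implies (1). In our structure both bounds are attained, so (1) implies rationality. Ownership keeps this from conflicting with introspection. A player must be rational only at states that she does not own, and her beliefs must be correct only at states that she does.

The construction relies on a player's freedom to expect an entirely different profile after a switch. It therefore says nothing about the $\epsilon$-counterfactual structures of Halpern and Pass, in which counterfactual beliefs about the others must stay close to actual ones. We do not know whether a similarly small structure suffices there.
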